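\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\cost}{cost}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
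\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ol}[1]{\overline{#1}}

\title[Existence of contractions in families of log curves]{Terraced curves and the existence of contractions in families of log curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a subcurve of a log curve $C$. Bozlee showed that if $E$ is the support of a mesa, then it can be contracted to singularities of the same genus, compatibly with base change. We find the exact hypothesis for such a theorem. It consists of a condition on flows in the tropicalization and the vanishing of a space of twisted differentials. Families whose fibers satisfy it have canonical contractions, and any curve that fails it has an infinitesimal deformation with no contraction.

With no hypothesis, a contraction exists after a canonical projective base change. For multiscale differentials this gives Gorenstein contractions over bases of any dimension. We show that the base change is unnecessary when the contracted curves have genus at most three, and that it cannot be avoided in genus four.
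\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines which subcurves of log curves can be contracted in a way that commutes with base change. The answer extends the contraction theorem for mesa curves \cite[Theorem 1.1]{bozlee}, which in turn extends the genus one construction of \cite{rsw}.

By a \emph{family of curves} we mean a flat, proper, finitely presented morphism of algebraic spaces whose geometric fibers are reduced connected curves. For a proper reduced curve $Y$, connected or not, put $g(Y) = h^1(Y, \OO_Y)$. Let $\pi : C \to S$ be a family of nodal curves. Let $E \subseteq C$ be a closed subset that meets each geometric fiber in a union of components, never all of them. A \emph{contraction of $E$} is an $S$-morphism $\tau : C \to \ol{C}$ to a family of curves such that
\begin{enumerate}
  \item $\tau$ maps $C - E$ isomorphically onto $\ol{C} - \tau(E)$, and
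  \item in each geometric fiber, the connected components $Y$ of $E$ go to distinct points, and $\tau(Y)$ has genus $g(Y)$.
\end{enumerate}
The genus of a point is the colength of its local ring in the seminormalization.

We call $E$ \emph{admissible} if, \'etale locally on $S$, it is the union of the components of fibers that miss some finite set of sections of the smooth locus. Only admissible sets have contractions, and any proper subcurve of one fiber spreads out uniquely to an admissible set nearby (Lemma \ref{lem:admissible}). The real difficulty is to make $\ol{C}$ flat.

Bozlee overcomes it when $C$ is a log curve and $E$ is the support of a \emph{mesa}. This is a piecewise linear function $\ol{\lambda}$ that is constant on the core of $E$, descends from there with slopes $0$ and $-1$, and satisfies $H^1(E, \OO_E(-\ol{\lambda})) = 0$. Later work has concentrated on Gorenstein singularities. Contractions in families are known in genus one \cite{rsw, neff}, in genus two \cite{bc}, and for hyperelliptic curves \cite{bb}. The last two papers also allow nonreduced fibers, which we do not consider. In any genus, D.~Chen and Q.~Chen \cite{cc} proved the Ranganathan--Wise conjecture on Gorenstein contractions of multiscale differentials for one-parameter families. They leave open the case of higher-dimensional bases \cite[Remark 3.8]{cc}.

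\medskip

We replace mesas by \emph{terraced curves}. The definition (Definition \ref{def:terraced}) puts two conditions on each geometric fiber. For the first, consider integer flows $f$ that carry the genus of $E$ out of $E$ along the edges of the tropicalization. Give $f$ the cost $\sum_e \binom{|f_e|+1}{2}\delta_e$, where $\delta_e$ is the length of $e$. We ask that some flow have least cost in the partial order of the characteristic monoid. The second condition is the vanishing of a space of twisted differentials on $E$, and it generalizes the acyclicity of a mesa. Slopes are unrestricted, and the genus may be spread over many heights.

\begin{theorem} \label{thm:main}
Let $S$ be an fs log scheme, let $\pi : C \to S$ be a log curve, and let $E \subseteq C$ be admissible.
\begin{enumerate}
  \item If $(C,E)$ is terraced, then $E$ has a contraction. There is exactly one way to choose these contractions so that they commute with pullback along all morphisms of fs log schemes.
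  \item If a geometric fiber of $(C,E)$ is not terraced, then it has a deformation over an Artinian local ring in which $E$ has no contraction.
  \item Being terraced is an open condition on $S$. Every mesa curve with admissible support is terraced.
\end{enumerate}
\end{theorem}

Thus no weaker condition on the geometric fibers of $(C,E)$ guarantees a contraction. In characteristic $p$, the Artinian ring in (ii) is allowed to have mixed characteristic.

We compute the resulting singularities in Proposition \ref{prop:ring}. They include all those of \cite{bozlee}, and new ones such as $k[[y^{g+1}, \ldots, y^{2g+1}]]$. None is Gorenstein of genus at least two. The extension to Gorenstein points of genus two suggested in \cite[Section 1.1]{bozlee} therefore cannot rest on a condition on fibers alone. To reach the remaining singularities we change the base. In Section \ref{ssec:fitting} we attach to $(C,E)$ a Fitting ideal $I \subseteq \OO_S$.

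\begin{theorem} \label{thm:blowup}
Let $\pi : C \to S$ be any log curve and let $E$ be admissible.
\begin{enumerate}
  \item There are a projective surjection $\widetilde{S} \to S$ and a contraction of $E$ over $\widetilde{S}$, both commuting with strict base change, such that $\widetilde{S} \to S$ is an isomorphism over the terraced locus. Every smoothable reduced connected proper curve is a geometric fiber of one of these contractions.
  \item Suppose that $S$ is locally Noetherian and that $S - \pi(E)$ is schematically dense. Then $E$ has at most one contraction, and it has one if and only if $I$ is invertible. In particular it has one over the blowup $S^\dagger$ of $S$ along $I$.
\end{enumerate}
\end{theorem}

Our last result answers the question of \cite[Remark 3.8]{cc}. Let $\ol{\lambda} \in \Gamma(C, \ol{M}_C)$ have slope zero at the markings. We call $\ol{\lambda}$ \emph{canonical} if, \'etale locally on $S$, the sheaf $\omega_{C/S}(\ol{\lambda})$ has a generator $\eta$ on a neighborhood of the support $|\ol{\lambda}|$. We call it \emph{aligned} if in each geometric fiber its values at the vertices are totally ordered. The level truncations of a multiscale differential, taken on the semistable modification of \cite{cc}, are canonical and aligned and have admissible support.

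\begin{theorem} \label{thm:gorenstein}
Let $S$ be a normal complex variety with a generically trivial fs log structure. Let $\pi : C \to S$ be a log curve, and let $\ol{\lambda}$ be canonical with admissible support $E$.
\begin{enumerate}
  \item The contraction of $E$ over $S^\dagger$ has Gorenstein fibers. The differential $\eta$ descends to a local generator of $\omega_{\ol{C}/S^\dagger}$, and $\tau^*\omega_{\ol{C}/S^\dagger}$ is the pullback of $\omega_{C/S}(\ol{\lambda})$.
  \item If $\ol{\lambda}$ is aligned and the connected components of the geometric fibers of $E$ have genus at most three, then $S^\dagger = S$.
  \item The bound in (ii) is sharp. In every genus $G \geq 4$ there is such a family of multiscale differentials, with $E$ of genus four, that has no contraction. It has none after a logarithmic modification or a finite cover of the base either.
\end{enumerate}
\end{theorem}

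The criterion in Theorem \ref{thm:blowup}(ii) is a relative of the theorem of Riemenschneider and Wahl that a family of resolutions of surface singularities blows down when the geometric genus is constant; see \cite{wahl}. Most of our work goes into deciding, from one log fiber, whether $I$ is principal on its versal deformation. We bound the order of $I$ along every one-parameter smoothing by the least cost of a flow, find when equality holds, and show that it holds for general curves.

Several ingredients have earlier sources. The residue condition on our differentials is that of \cite{bcggm1}, and the divergences of our flows are break divisors \cite{abks}. The general position step is close in spirit to the study of limit canonical series in \cite{em, ae} and of generic geometric genera in \cite{nn}. The proof of Theorem \ref{thm:gorenstein}(i) is the codimension two argument of \cite{cc}. Part (iii) uses a jump in the filtration that Chen and Yu \cite{cy} attach to a differential.

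\subsection{Future directions}

Two questions remain. If only deformations over $\mathbb{F}_p$ are allowed, we do not know the exact condition that replaces being terraced. For multiscale differentials with contracted genus at least four, Theorem \ref{thm:blowup}(ii) decides existence, but we have not translated it into a list of strata.

\section{Preliminaries}

\subsection{Log curves}

We follow the conventions of \cite[Section 2]{bozlee}. All log structures are fs and all log curves are proper. A \emph{log point} has underlying scheme $\Spec k$ with $k$ algebraically closed, so its log structure is isomorphic to $k^* \times P$ for a sharp fs monoid $P$. It is \emph{standard} if $P = \N$. For $a, b \in P$ we write $a \leq b$ if $b - a \in P$. A homomorphism $w : P \to \N$ is \emph{positive} if $w^{-1}(0) = 0$. Since $P$ is saturated, $a \leq b$ holds if and only if $w(a) \leq w(b)$ for all positive $w$.

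The stack of marked nodal curves is log smooth over $\Z$ with its boundary log structure, and a log curve over $S$ is the same as a log morphism from $S$ to this stack \cite{fkato}. For an fs log algebraic stack $\mathfrak{X}$, Olsson's stack $\mathcal{T}or_{\mathfrak{X}}$ classifies an fs log structure on a scheme together with a log morphism to $\mathfrak{X}$. It is algebraic, locally of finite presentation over $\mathfrak{X}$, and log \'etale over $\mathfrak{X}$ \cite{olsson}. An fs log scheme that is log smooth over $\Z$ is log regular. A log regular scheme is normal, its log structure is trivial on a dense open set, and the functions invertible on that set are exactly the sections of the log structure \cite[Theorems 4.1 and 11.6]{kkato}.

\subsection{Admissible subcurves}

Let $\Sigma$ be a nonempty sum of disjoint sections of the smooth locus of $C \to S$. Write $E(\Sigma)$ for the union of the components of geometric fibers that miss $\Sigma$. It is closed, being the exceptional locus of the morphism $\tau^\flat$ recalled in Section \ref{ssec:fitting}. Admissible sets are those that are \'etale locally of this form. This is the family version of the specialization axiom for Smyth's extremal assignments \cite{smyth_z}.

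\begin{lemma} \label{lem:admissible} \hfill
\begin{enumerate}
  \item If $E$ has a contraction, then it is admissible.
  \item A proper subcurve of a geometric fiber extends to an admissible set over an \'etale neighborhood, and any two extensions agree over a smaller one.
  \item There is at most one isomorphism between two contractions of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a subcurve of a geometric fiber, choose $\Sigma$ \'etale locally so that it meets exactly the other components of that fiber. In (i), the divisor $\tau(\Sigma)$ is ample on that fiber of $\ol{C}$, hence on nearby fibers, so $E = E(\Sigma)$ nearby. In (ii), $E(\Sigma)$ is an extension. The connected components of fibers of the smooth locus that meet $\Sigma$ form an open set \cite[15.6.5]{ega}. For two choices of $\Sigma$, each lies in the open set defined by the other after shrinking $S$, and uniqueness follows. For (iii), $\ol{C} - \tau(E)$ is schematically dense in every fiber, and therefore in $\ol{C}$ \cite[11.10.10]{ega}.
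\end{proof}

By (ii), marked nodal curves with an admissible subset form an algebraic stack $\mathfrak{M}$, \'etale over the stack of marked nodal curves. Put $\LL = \mathcal{T}or_{\mathfrak{M}}$. A map $S \to \LL$ is a log structure on $S$, a log curve over it, and an admissible $E$. The stack $\LL$ is log smooth over $\Z$. Hence it is normal, and $E$ is empty over a dense open substack.

\begin{remark} \label{rem:admissible}
Let $\ol{\lambda}$ have slope zero at the markings. If $\ol{\lambda}$ strictly decreases along some edge leaving each vertex of its support, then $|\ol{\lambda}|$ is admissible. Indeed, the value at a vertex can then become zero in a nearby fiber only if a whole descending path out of the support is smoothed. Admissibility can fail for a mesa having a vertex with no descending edge. It is built into the standard situation of \cite[Section 4.1]{bozlee}, and in view of Lemma \ref{lem:admissible}(i) we read it as a hypothesis of the theorem proved there.
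\end{remark}

\subsection{Two results from combinatorics}

The first is the optimality criterion for submodular flows, which goes back to Edmonds and Giles \cite{eg}. See \cite[Section 9.4]{murota} for the version with convex costs.

\begin{theorem} \label{thm:flows}
Consider a finite directed graph and an integer-valued supermodular function $q$ on sets of vertices, vanishing on the empty set and on the set of all vertices. For each arc $a$ let $\gamma_a : \Z \to \Q \cup \{\infty\}$ be convex. Among the integer flows whose net outflow from every set $Y$ is at least $q(Y)$, suppose that $f$ minimizes $\sum \gamma_a(f_a)$, with finite value. Then there is a rational-valued function $\lambda$ on the vertices such that
\begin{enumerate}
  \item for each arc $a$ from $v$ to $v'$, the integer $f_a$ minimizes $n \mapsto \gamma_a(n) - n(\lambda(v) - \lambda(v'))$;
  \item the net outflow from each set $Y = \{\lambda > c\}$ equals $q(Y)$.
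\end{enumerate}
\end{theorem}

The second is the defect form of Rado's theorem \cite[Section 11.2]{oxley}.

\begin{theorem} \label{thm:rado}
Let $A_1, \ldots, A_r$ be nonempty subsets of a finite-dimensional vector space. The largest rank of a tuple in $A_1 \times \cdots \times A_r$ is the minimum over $J \subseteq \{1, \ldots, r\}$ of $\rk\big(\bigcup_{j \in J} A_j\big) + r - |J|$.
\end{theorem}

\section{Terraced curves} \label{sec:terraced}

Let $C$ be a log curve over a log point with monoid $P$, and let $E$ be a proper subcurve. Let $V$ be the set of vertices of the tropicalization that belong to $E$. We identify a subset $Y \subseteq V$ with the subgraph it induces and with the corresponding subcurve. Then $g(Y) = \sum_{v \in Y} g_v + b_1(Y)$, where $g_v$ is the genus of the normalization $C_v$ of the component $v$. The function $g$ is monotone. It is also supermodular, because the cycle spaces of $Y$ and $Y'$ lie in that of $Y \cup Y'$ and meet in that of $Y \cap Y'$.

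Markings play no role. A \emph{flag} will be an end $h$ of an edge whose vertex $v(h)$ lies in $V$. We write $h'$ for the opposite end and $p_h \in C_{v(h)}$ for the corresponding point. The flag and its edge are \emph{inner} if $v(h') \in V$ and \emph{outer} otherwise. Sums over edges run over inner and outer edges.

\subsection{Drains and potentials}

\begin{definition}
A \emph{drain} assigns an integer $f_h$ to each flag, with $f_{h'} = -f_h$ on inner edges and $f_h \geq 0$ on outer edges, so that
\[
  d(Y) := \sum_{v(h) \in Y} f_h \ \geq \ g(Y) \quad \text{for all } Y \subseteq V, \qquad d(V) = g(V).
\]
Its \emph{cost} is $\cost(f) = \sum_e \binom{|f_e| + 1}{2} \delta_e \in P$, where $|f_e| = |f_h|$ for a flag $h$ of $e$. We say that $(C,E)$ is \emph{well drained} if the set of costs of drains has a least element.
\end{definition}

Drains exist. Order the vertices and put $d(v_i) = g(\{v_1, \ldots, v_i\}) - g(\{v_1, \ldots, v_{i-1}\})$. These numbers are nonnegative and satisfy the inequalities by supermodularity. Now send $d(v_i)$ units along any path from $v_i$ out of $E$.

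Suppose now that $P = \N$, and write $\ell_e$ or $\ell_h$ for the edge lengths. A \emph{potential} is a function $\lambda : V \to \Q_{\geq 0}$, extended by zero to the other vertices. We write $V_c$, $V_{>c}$ and $V_{\geq c}$ for the subsets of $V$ where $\lambda = c$, $\lambda > c$ and $\lambda \geq c$. The \emph{descent} of $\lambda$ along a flag is
\[
  s_h = \frac{\lambda(v(h)) - \lambda(v(h'))}{\ell_h} \in \Q.
\]
With $x^+ = \max(x,0)$, put
\[
  \Phi(\lambda) = \int_0^\infty g(V_{>c})\, dc - \sum_e \ell_e \sum_{n \geq 1} (|s_e| - n)^+.
\]

\begin{lemma} \label{lem:duality}
We have $\Phi(\lambda) \leq \cost(f)$ for every potential and every drain. Equality holds for some pair $(f, \lambda)$ with the following properties:
\begin{enumerate}
  \item $f_h \leq s_h \leq f_h + 1$ if $f_h > 0$, and $|s_h| \leq 1$ if $f_h = 0$;
  \item $d(V_{>c}) = g(V_{>c})$ for all $c$.
\end{enumerate}
\end{lemma}
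\begin{proof}
For any pair,
\[
  \int_0^\infty g(V_{>c})\,dc \leq \sum_v d(v)\lambda(v) \leq \sum_e \ell_e |f_e| |s_e| = \cost(f) + \sum_e \ell_e \sum_{n=1}^{|f_e|} (|s_e| - n).
\]
This gives the inequality, with equality when (i) and (ii) hold.

Merge the vertices outside $V$ into one vertex $z$. Apply Theorem \ref{thm:flows} to a drain of least cost, with $q(Y) = g(Y)$ and $q(Y \cup \{z\}) = g(Y) - g(V)$ for $Y \subseteq V$. Normalize so that $\lambda(z) = 0$. We obtain (i) and (ii), except that $\lambda$ may be negative, and at an outer flag with $f_h = 0$ we only know that $s_h \leq 1$.

Nonzero flow runs strictly downhill. If it touched a vertex of $V$ with $\lambda \leq 0$, then a lowest such vertex would have $d(v) < 0$, which is impossible. So we may replace $\lambda$ by $\lambda^+$.
\end{proof}

\subsection{Acyclicity}

Keep $P = \N$ and fix a generator $t$ of the log structure of the base. At each node choose formal coordinates $x_h, x_{h'}$ on the two branches that have lifts to the log structure of $C$ with product $t^{\ell_h}$. This requirement determines the \emph{gluing tensor} $dx_h \otimes dx_{h'}$ at the node. We expand a rational differential on $C_{v(h)}$ at $p_h$ as
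\[
  \sum_n a_{h,n}\, x_h^n\, \frac{dx_h}{x_h}.
\]

\begin{definition} \label{def:differential}
Let $\lambda$ be a potential. A \emph{$\lambda$-differential} is a tuple $(\omega_v)_{v \in V}$ of rational differentials on the curves $C_v$, regular away from the inner flags, that satisfies two conditions.
\begin{enumerate}
  \item For each inner flag, $a_{h,n} = 0$ for $n < s_h$. If $s_h \in \Z$, then also $a_{h,s_h} + a_{h',-s_h} = 0$.
  \item For each $c$ and each connected component $Y$ of $V_{>c}$, the residues $a_{h,0}$ at the flags with $v(h) \in V_c$ and $v(h') \in Y$ add up to zero.
\end{enumerate}
We call $\lambda$ \emph{acyclic} if there are integers $b_h \geq 0$, indexed by the outer flags, with
\[
  b_h \leq s_h \leq b_h + 1, \qquad \sum b_h = g(E),
\]
such that no nonzero $\lambda$-differential vanishes on the divisor $\sum b_h p_h$. We call $(C,E)$ \emph{acyclic} if it has an acyclic potential.
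\end{definition}

One need not search for $\lambda$. By Proposition \ref{prop:length}, if some potential is acyclic, then so is every potential that maximizes $\Phi$.

\begin{definition} \label{def:terraced}
A pair $(C,E)$ over a log point is \emph{terraced} if it is well drained and its pullback along some map from the standard log point over the same field is acyclic. A log curve with an admissible subset is \emph{terraced} if all its geometric fibers are.
\end{definition}

We will see in Proposition \ref{prop:versal} that ``some map'' may be replaced by ``every map.''

\begin{example} \label{ex:smooth}
Let $E$ be smooth of genus $g$, attached at $p_1, \ldots, p_m$ by edges of lengths $\delta_1, \ldots, \delta_m$. A drain is a decomposition $g = \sum b_i$. It has least cost exactly when $b_i\delta_i \leq (b_j + 1)\delta_j$ for all $i, j$. If these inequalities are strict, then $(C,E)$ is terraced if and only if $H^1(E, \OO_E(\sum b_ip_i)) = 0$. For $m = 1$ this says that $p_1$ is not a Weierstrass point. Such a tail supports no mesa if $g \geq 2$.
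\end{example}

\begin{proposition} \label{prop:mesa}
Over a log point, the support of a mesa $\ol{\lambda}$ is terraced.
\end{proposition}
\begin{proof}
We may treat each connected component separately, so let $E$ be connected of genus $g$, with core $F$. We use the following consequences of the definition in \cite[Section 3]{bozlee}. The function $\ol{\lambda}$ has a constant value $\rho$ on $F$. The rest of $E$ consists of rational trees, along which the descent away from $F$ is $0$ or $1$. Outer edges have descent $1$. A tree vertex entered by a descending edge is also left by one. Finally, $H^1(E, \OO_E(-\ol{\lambda})) = 0$.

Restricting the last condition to $F$ gives $H^1(F, \OO_F(\sum q_j)) = 0$, where the $q_j$ are the descending flags at $F$. By duality, some sum $Q$ of $g$ of these points has $H^0(F, \omega_F(-Q)) = 0$. Then $H^1(Y, \OO_Y(Q)) = 0$ for every $Y \subseteq F$, so $Q$ has at least $g(Y)$ points on $Y$. Send one unit of flow from each point of $Q$ along a descending path out of $E$. This is a drain of cost $g\rho$. For any drain $f$ the divergence $d$ is supported on $F$, so
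\[
  \cost(f) \geq \sum |f_e|\delta_e \geq \sum d(v)\ol{\lambda}(v) = g\rho.
\]
Hence $(C,E)$ is well drained.

Pull back to a standard log point and let $\lambda$ be the potential given by $\ol{\lambda}$. Put $b_h = 1$ at the ends of our $g$ paths and $b_h = 0$ elsewhere. Consider a $\lambda$-differential. Working inward from the leaves, we see that on each tree component it can have a pole only at the flag facing $F$, and so it has no residues there. If that edge has descent $0$, the differential vanishes on the component. If it has descent $1$, the differential has at most a double pole, with coefficient determined by the value of the differential on the parent, and it has no zeros unless this coefficient vanishes.

The $\lambda$-differential is therefore determined by its restriction to $F$, which is a section of $\omega_F$. If it vanishes on $\sum b_hp_h$, then this section vanishes on $Q$, and so is zero.
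\end{proof}

\subsection{General curves}

Fix the graph, the genera, the set $V$, and positive integers $\ell_e$. Acyclicity depends only on the pointed curves $(C_v, p_h)$ and the gluing tensors of the inner edges. These data form an irreducible moduli stack over $\Q$.

\begin{proposition} \label{prop:general}
Acyclicity holds on a nonempty open substack.
\end{proposition}
\begin{proof}
Take $(f, \lambda)$ from Lemma \ref{lem:duality} and put $b_h = f_h$. The required vanishing is an open condition, so one example over $\CC$ is enough.

Suppose that an inner flag has $s_h = s \in \Z_{>0}$. Varying the gluing tensor replaces the matching condition by $\alpha a_{h,s} + \beta a_{h',-s} = 0$, for any $[\alpha : \beta] \in \mathbb{P}^1$ with $\alpha\beta \neq 0$. By semicontinuity, it is enough to prove the vanishing with $[\alpha:\beta]$ equal to $[1:0]$ or $[0:1]$. We choose the first if $f_h = s$ and the second if $f_h = s - 1$.

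Call a flag \emph{outgoing} if it is outer or has $s_h > 0$. The conditions now read as follows. At an outgoing flag the differential vanishes to order at least $f_h$. At any other flag it has a pole of order at most $|f_h| + 1$. The residues are opposite along inner edges with $s_h = 0$, and they satisfy Definition \ref{def:differential}(ii). No condition involves two different levels $V_c$, so we fix $c$.

Choose the curves $C_v$ for $v \in V_c$ and their non-outgoing points arbitrarily. Let $L$ be the space of tuples $(\omega_v)_{v \in V_c}$ that satisfy the conditions at these points and are regular elsewhere. For $X \subseteq V_c$, let $L_X$ consist of the tuples that vanish outside $X$. Let $\mathrm{out}(X)$ and $\mathrm{in}(X)$ be the sums of $|f_h|$ over the outgoing and the other flags at $X$. The possible residues of elements of $L_X$ are the cycles of the graph obtained from $X \cup V_{>c}$ by collapsing each component of $V_{>c}$. Hence
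\[
  \dim L_X = g(X \cup V_{>c}) - g(V_{>c}) + \mathrm{in}(X) \leq d(X) + \mathrm{in}(X) = \mathrm{out}(X),
\]
where the inequality uses Lemma \ref{lem:duality}(ii).

Apply Theorem \ref{thm:rado} in $L^*$, taking for each $v$ a total of $\mathrm{out}(v)$ copies of the set of evaluations at unmarked points of $C_v$. Given $J$, let $X$ be the set of vertices with no copy in $J$. The quantity to be minimized is at least $\dim L - \dim L_X + \mathrm{out}(X) \geq \dim L$. So we can choose $f_h$ points on $C_{v(h)}$ for each outgoing $h$ such that no nonzero element of $L$ vanishes at all of them.

It remains to replace each group of $f_h$ points by one point of multiplicity $f_h$. We do this one group at a time. The subspace of $L$ cut out by the other groups has dimension at most $f_h$, and it injects into the differentials on $C_{v(h)}$. In characteristic zero its Wronskian is nonzero. So none of its nonzero elements vanishes to order $f_h$ at a general point, and we take $p_h$ to be such a point.
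\end{proof}

\section{Construction of the contraction map}

\subsection{The Fitting ideal} \label{ssec:fitting}

We first construct a candidate for $\ol{C}$ and an ideal that measures its failure to be a contraction. Working locally and using Noetherian approximation, suppose that $S = \Spec A$ is Noetherian, that $C$ is projective of genus $G$, and that $E = E(\Sigma)$. Put
\[
  U = C - \Sigma, \qquad B = H^0(U, \OO_U), \qquad \HH = H^1(U, \OO_U).
\]
The connecting homomorphisms
\[
  \partial_n : F_n = H^0\big(C, \OO_C(n\Sigma)/\OO_C\big) \longrightarrow H^1(C, \OO_C)
\]
are maps of finite projective modules, and the target has rank $G$. Their images stabilize. So for large $n$ the cokernel $H^1(C, \OO_C(n\Sigma))$ equals $\HH$, and $\OO_C(n\Sigma)$ is globally generated.

Let $\tau^\flat : C \to C^\flat$ be the Stein factorization of the resulting map to projective space; compare \cite[Section 6.7]{blr}. It collapses the connected components of the fibers of $E$ to distinct points and is an isomorphism elsewhere. Its structure sheaf is $\tau^\flat_*\OO_C$, so it does not depend on $\Sigma$, and $C^\flat - \Sigma = \Spec B$. It follows that $\HH = H^0(C^\flat, R^1\tau^\flat_*\OO_C)$ does not depend on $\Sigma$ either.

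The formation of $C^\flat$ commutes with flat base change. The formation of $\HH$ commutes with all base change, and over a geometric point $\HH = H^1(E, \OO_E)$. Thus, over any base, we obtain a finitely presented sheaf $\HH$ and an ideal
\[
  I = \mathrm{Fitt}_0(\HH) \subseteq \OO_S.
\]
This ideal is generated locally by the $G \times G$ minors of $\partial_n$. It commutes with base change and is the unit ideal on $S - \pi(E)$.

\begin{proposition} \label{prop:fitting}
Let $S$ be locally Noetherian and let $E$ be admissible.
\begin{enumerate}
  \item If $\tau : C \to \ol{C}$ is a contraction of $E$, then locally $\HH$ is the cokernel of the map $\tau^* : H^1(\ol{C}, \OO_{\ol{C}}) \to H^1(C, \OO_C)$, and $I$ is generated by $\det \tau^*$.
  \item Suppose that $S - \pi(E)$ is schematically dense. Then any contraction is isomorphic to $\tau^\flat$, and $\tau^\flat$ is a contraction if $I$ is locally principal.
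\end{enumerate}
\end{proposition}
\begin{proof}
A contraction preserves arithmetic genus, so $H^1(\ol{C}, \OO_{\ol{C}})$ is projective of rank $G$. We have $\partial_n = \tau^* \circ \ol{\partial}_n$, where $\ol{\partial}_n$ is the connecting map for $\ol{C}$. Since $\Sigma$ is ample on $\ol{C}$, the map $\ol{\partial}_n$ is surjective for large $n$. This proves (i).

Assume the density hypothesis. Then a local generator of $I$ is a nonzerodivisor. If $\tau$ is a contraction, it follows that $\tau^*$ is injective, so $\partial_n$ and $\ol{\partial}_n$ have the same kernel. Hence $C$ and $\ol{C}$ have the same sections of $\OO(n\Sigma)$ for all $n$, and $\ol{C} = C^\flat$.

Now suppose that $I$ is invertible. After a flat base change we may assume that $A$ is complete local with algebraically closed residue field $k$. One of the maximal minors of $\partial_n$ generates $I$, and by Cramer's rule its columns form a basis of the image of $\partial_n$. So $\HH$ has projective dimension at most one, and $\ker \partial_n$ is projective for large $n$. As $B/A$ is the union of these kernels, $B$ is flat. The universal coefficient sequence becomes an exact sequence of $B$-modules
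\[
  0 \to B \otimes_A k \to H^0(U_k, \OO_{U_k}) \to \Tor_1^A(\HH, k) \to 0.
\]

The middle term is the ring of the curve obtained by replacing each connected component $Y$ of $E_k$ with a seminormal point. In particular $C^\flat_k$ is reduced. Since $A$ is henselian, the $B$-module $\HH$ splits into its localizations $\HH_Y$ at the points $\tau^\flat(Y)$, and the genus of $\tau^\flat(Y)$ is $\dim \Tor_1^A(\HH_Y, k)$. Each $\HH_Y$ has projective dimension at most one and is killed by a nonzerodivisor. Its minimal free resolution is therefore a square matrix, and $\dim \Tor_1^A(\HH_Y, k) = \dim \HH_Y \otimes k = g(Y)$.
\end{proof}

\subsection{One-parameter smoothings} \label{ssec:dvr}

Let $R = k[[t]]$ with $k$ algebraically closed. Let $C \to \Spec R$ be a nodal curve with smooth generic fiber, and let $E$ be a proper subcurve of the special fiber. Choose isomorphisms
\[
  \widehat{\OO}_e \cong R[[x_h, x_{h'}]]/(x_hx_{h'} - t^{\ell_e})
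\]
for the complete local rings at the nodes. The special fiber is a log curve over the standard log point, and we use the notation of Section \ref{sec:terraced}. The module $\HH$ has finite length, equal to $\ord_t I$.

\begin{proposition} \label{prop:length}
For every potential $\lambda$ we have $\len \HH \geq \Phi(\lambda)$, with equality if and only if $\lambda$ is acyclic. Consequently $\len \HH \geq \min_f \cost(f)$, with equality if and only if the special fiber is acyclic.
\end{proposition}
\begin{proof}
The second sentence follows from the first and Lemma \ref{lem:duality}. Adjoining an $r$th root of $t$ multiplies $\ell_e$ and $\len \HH$ by $r$, so we may rescale and assume that $\lambda$ takes integer values. Fix an integer $N$ larger than $\len \HH$ and all the values of $\lambda$.

\emph{Step 1: a presentation of $\HH$.} For $v \in V$, remove all nodes from the component $v$. This gives an affine open subset of the $t$-adic completion of $C$, whose ring we call $\mathscr{A}_v$. For each flag let $\mathscr{K}_h$ be the $t$-adic completion of $R((x_h))$. By the theorem on formal functions, $\HH = \HH/t^N\HH$ is the first cohomology of a sufficiently large thickening of $E$ inside $C \otimes R/t^N$. Computing it by local cohomology at the nodes, we find that $\HH$ is the cokernel, modulo $t^N$, of the expansion map
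\[
  \bigoplus_v \mathscr{A}_v \oplus \bigoplus_e \widehat{\OO}_e \longrightarrow \bigoplus_h \mathscr{K}_h.
\]

Let $H_v$ be the cokernel of $\mathscr{A}_v \oplus \bigoplus x_h^{N+1}R[[x_h]] \to \bigoplus \mathscr{K}_h$, where the sums run over the $\val(v)$ flags at $v$. This is a map of complete torsion-free modules. Modulo $t$ it is injective with cokernel $H^1(C_v, \OO(-(N+1)\sum p_h))$. Hence $H_v$ is free, with
\[
  \rk H_v = g_v - 1 + (N+1)\val(v).
\]
The residue pairing identifies the dual of $H_v/tH_v$ with the space of differentials on $C_v$ having poles of order at most $N+1$ at the flags. Under this pairing, the class $[x_h^{-n}]$ gives the coefficient $a_{h,n}$.

Put $H = \bigoplus H_v$. The monomials in the rings $\widehat{\OO}_e$ give the following elements of $H$, where $1 \leq n \leq N$:
\begin{enumerate}[(a)]
  \item $[x_h^n] + t^{n\ell_h}[x_{h'}^{-n}]$ for $h$ inner, and $[x_h^n]$ for $h$ outer;
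  \item $[1_h] + [1_{h'}]$ for $h$ inner, and $[1_h]$ for $h$ outer;
  \item $t^{n\ell_h}[x_h^{-n}]$ for $h$ outer.
\end{enumerate}
Terms of degree greater than $N$ map into $t^NH$. So $\HH$ is the quotient of $H$ by these elements and $t^NH$. Since $t^{N-1}\HH = 0$, Nakayama's lemma lets us omit $t^NH$.

Let $D_v$ be the free module on the symbols $[1_h]$ at $v$, modulo their sum, and put $D = \bigoplus D_v$. There is a natural map $D \to H$. Let $W \subseteq D$ be spanned by the elements (b). Then $D/W$ is the first cohomology of the graph $V$ with coefficients in $R$, which is free of rank $b_1(V)$.

The elements (a) and a basis of $W$ together number $\rk H - g(E)$. The quotient of $H/tH$ by them is $\HH/t\HH$, of dimension $g(E)$. So they are part of a basis of $H$, and the quotient $H'$ of $H$ by them is free of rank $g(E)$. The module $\HH$ is the quotient of $H'$ by the elements (c). Therefore
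\[
  \len \HH = \min_A \ord \Delta_A.
\]
Here $A$ runs over the sets of $g(E)$ pairs $(h,n)$ with $h$ outer and $1 \leq n \leq N$, and $\Delta_A$ is the determinant in $H$ of the elements (a), a basis of $W$, and the elements (c) indexed by $A$.

\emph{Step 2: rescaling.} Put $H^\lambda = \bigoplus t^{\lambda(v)}H_v$ and $\epsilon_{h,n} = t^{\lambda(v(h))}[x_h^{-n}] \in H^\lambda$. We identify $H^\lambda/tH^\lambda$ with $H/tH$ summand by summand, so that $\epsilon_{h,n}$ reduces to the functional $a_{h,n}$. For inner $h$, the element (a) is
\[
  t^{-\lambda(v(h))}\big(\epsilon_{h,-n} + t^{(n - s_{h'})\ell_h}\epsilon_{h',n}\big).
\]
Multiplying by $t^{\lambda(v(h)) + \ell_h(s_{h'} - n)^+}$ gives an element of $H^\lambda$. Its reduction is $a_{h,-n}$ if $-n < s_h$, is $a_{h',n}$ if $n < s_{h'}$, and is $a_{h,-n} + a_{h',n}$ if $n = s_{h'}$. For outer $h$, the element (a) is $t^{-\lambda(v(h))}\epsilon_{h,-n}$ and the element (c) is $t^{(n - s_h)\ell_h}\epsilon_{h,n}$. We rescale these to $\epsilon_{h,-n}$ and $\epsilon_{h,n}$.

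\emph{Step 3: the constants.} Put $D^\lambda = \bigoplus t^{\lambda(v)}D_v$ and $W^\lambda = W \cap D^\lambda$. For an inner edge, let $\mu(e)$ be the smaller value of $\lambda$ at its ends. The image of $D^\lambda$ in $D/W$ is spanned by the classes $t^{\mu(e)}[e]$. Build a spanning forest of $V$ greedily, taking the edges in order of decreasing $\mu$. The edges $e'$ outside the forest form a basis of $D/W$, and the class of a forest edge $e$ involves only those $e'$ with $\mu(e') \leq \mu(e)$. Thus $D/(W + D^\lambda)$ has length $\sum \mu(e') = \int_0^\infty b_1(V_{>c})\,dc$, and
\begin{equation} \label{eq:index}
  \len(W/W^\lambda) = \sum_v \lambda(v)(\val(v) - 1) - \int_0^\infty b_1(V_{>c})\,dc.
\end{equation}

Multiples of the elements (b) give elements of $W^\lambda$ with the following reductions: $a_{h,0}$ when $h$ is outer or $s_h > 0$, and $a_{h,0} + a_{h',0}$ when $h$ is inner and $s_h = 0$. Next let $c$ be a value of $\lambda$ and let $Y$ be a component of $V_{>c}$. Add up the elements (b) over the edges touching $Y$. The flags at $Y$ cancel, and the remaining flags lie at heights at most $c$. After multiplying by $t^c$ we get an element of $W^\lambda$ that reduces to the sum in Definition \ref{def:differential}(ii).

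The quotient of $D^\lambda/tD^\lambda$ by all these reductions is a direct sum over the values $c$. The summand for $c$ is the first cohomology of the graph $V_{\geq c}$ with each component of $V_{>c}$ collapsed. The total dimension is $\sum_c (b_1(V_{\geq c}) - b_1(V_{>c})) = b_1(V)$. Since $D^\lambda/W^\lambda$ is free of rank $b_1(V)$, the reductions span $W^\lambda/tW^\lambda$.

\emph{Step 4: the determinant.} Let $\Delta_A^\lambda \in R$ be the determinant in $H^\lambda$ of the rescaled elements and a basis of $W^\lambda$. Passing from $H$ to $H^\lambda$ accounts for $\sum \lambda(v)\rk H_v$ in $\ord \Delta_A - \ord \Delta_A^\lambda$. Subtracting the exponents of Step 2 and the length \eqref{eq:index}, we find
\[
  \ord \Delta_A = \ord \Delta_A^\lambda + \int_0^\infty g(V_{>c})\,dc - \sum_{e \text{ inner}} \ell_e \sum_{n \geq 1} (|s_e| - n)^+ - \sum_{(h,n) \in A} \ell_h(s_h - n).
\]
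The right side is at least $\Phi(\lambda)$, and equality requires two things.

First, $A$ must contain every pair with $n < s_h$ and none with $n > s_h$. This means that $A = \{(h,n) : 1 \leq n \leq b_h\}$ with $b_h \leq s_h \leq b_h + 1$. Second, $\Delta_A^\lambda$ must be a unit. This means that no nonzero tuple of differentials is killed by all the reductions. By Steps 2 and 3, the tuples that they kill are exactly the $\lambda$-differentials vanishing on $\sum b_hp_h$.
\end{proof}

\subsection{The versal deformation}

Let $(C,E)$ be a pair over a log point, and choose a splitting $k^* \times P$ of the log structure. Let $\Lambda$ be $k$ in characteristic zero and the ring of Witt vectors of $k$ otherwise. The underlying marked curve has a versal deformation over $R_0 = \Lambda[[z, t_e]]$. Here $z$ is a tuple of variables, $e$ runs over all nodes of $C$, and the node $e$ has equation $x_hx_{h'} = t_e$. The log structure of $C$ is given by elements $(\bar{u}_e, \delta_e) \in k^* \times P$, the images of the $t_e$. Lift $\bar{u}_e$ to $\tilde{u}_e \in \Lambda$, and put
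\[
  \Lambda' = \Lambda[[z, u_e - \tilde{u}_e]], \qquad R_P = \Lambda'[[P]].
\]
Write $t^p$ for the monomial of $p \in P$. The ring $R_P$ is log regular, and the substitution $t_e = u_et^{\delta_e}$ defines a deformation of $(C,E)$ over it.

Every deformation over a complete Noetherian local log ring with residue field $k$ is a strict pullback of this one. Indeed, choose a map from $R_0$ inducing the underlying curve, and lift the splitting to a chart by $P$. The image of $t_e$ in the log structure is then a unit times $t^{\delta_e}$, and this unit tells us where to send $u_e$.

\begin{proposition} \label{prop:versal}
The following are equivalent.
\begin{enumerate}
  \item The pair $(C,E)$ is terraced.
  \item It is well drained, and every pullback to the standard log point over $k$ is acyclic.
  \item The ideal $IR_P$ is principal.
  \item The ideal $I \subseteq \OO_{\LL}$ is invertible near the point $(C,E)$.
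\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (iv) implies (iii). Conversely, the local ring of a smooth chart of $\LL$ at our point has a flat local map to a complete Noetherian local ring with residue field $k$. The family over the latter is pulled back from $R_P$, so (iii) implies (iv). In particular, (iii) does not depend on the splitting. Every map from the standard log point is given, in a suitable splitting, by a positive $w : P \to \N$ alone.

Let $K$ be an algebraic closure of the fraction field of $\Lambda'$. A positive $w$ gives two homomorphisms
\[
  \sigma_w : R_P \to k[[t]], \qquad \gamma_w : R_P \to K[[t]],
\]
both sending $t^p$ to $t^{w(p)}$. Each defines a smoothing with the same dual graph as $C$ and with edge lengths $w(\delta_e)$. The special fiber of $\sigma_w$ is the pullback of $(C,E)$ along $w$. By versality, $\Spec \Lambda' \otimes \Q$ is flat over the stack of Proposition \ref{prop:general}. So the special fiber of $\gamma_w$ is generic in that stack, and hence acyclic. Proposition \ref{prop:length} gives
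\begin{equation} \label{eq:generic}
  \ord_t \gamma_w(I) = \min_f w(\cost(f)) \leq \ord_t \sigma_w(I),
\end{equation}
with equality on the right exactly when the pullback along $w$ is acyclic.

Assume (i), and let $\rho$ be the least cost. Take an element $\phi = \sum_a \phi_a(z) \prod_e t_e^{a_e}$ of the Fitting ideal over $R_0$. No terms cancel in $\gamma_w(\phi)$, since the monomials in the $u_e$ are linearly independent over $\Lambda[[z]]$. Whenever $\phi_a \neq 0$, it follows from \eqref{eq:generic} that $w(\sum a_e\delta_e) \geq w(\rho)$ for all positive $w$, and so $\sum a_e\delta_e \geq \rho$. Hence $IR_P = t^\rho J$ for an ideal $J$. If the pullback along $w$ is acyclic, then $\ord_t \sigma_w(J) = 0$. As $\sigma_w$ is local, $J$ is the unit ideal. This proves (iii).

Assume (iii). A generator of $IR_P$ is invertible wherever the log structure is trivial, because the curve is smooth there. By log regularity, $IR_P = (t^\rho)$ for some $\rho \in P$. Both ends of \eqref{eq:generic} then equal $w(\rho)$, so every pullback is acyclic. Moreover $w(\cost(f)) \geq w(\rho)$ for all $f$ and $w$, so $\cost(f) \geq \rho$ for all $f$. For a fixed $w$, some $f$ has $w(\cost(f) - \rho) = 0$, and then $\cost(f) = \rho$. This proves (ii), which implies (i).
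\end{proof}

\subsection{Existence and base change}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:versal}, terraced curves form the open substack $\LL^{\mathrm{ter}} \subseteq \LL$ on which $I$ is invertible. Together with Proposition \ref{prop:mesa}, this proves (iii).

By Proposition \ref{prop:fitting}, there is a unique contraction over each scheme smooth over $\LL^{\mathrm{ter}}$. By Lemma \ref{lem:admissible}(iii), these descend to $\LL^{\mathrm{ter}}$. Pulling back gives a contraction of every terraced curve. This choice commutes with strict base change, and it is the only one that does.

For general morphisms, consider $\mathcal{T}or_{\LL^{\mathrm{ter}}}$. It classifies a terraced curve over $(S, M)$ together with a morphism of log structures $M \to M'$. The induced curve over $(S, M')$ is terraced, by Proposition \ref{prop:versal}(ii) and because a least cost stays least under a homomorphism of monoids. So this stack carries two contractions of the same underlying pair $(C,E)$. It is log smooth over $\Z$, so the two agree by Proposition \ref{prop:fitting}(ii). Every morphism of log schemes is a change of log structure followed by a strict morphism, and (i) follows.

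If a geometric fiber is not terraced, then $J = IR_P$ is not principal. Let $\mm$ be the maximal ideal of $R_P$. By the Artin--Rees lemma, $J \cap \mm^n \subseteq \mm J$ for large $n$, so the image of $J$ in $R_P/\mm^n$ is not principal. By Proposition \ref{prop:fitting}(i), there is no contraction over $R_P/\mm^n$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Part (ii) is Proposition \ref{prop:fitting}. For (i), let $\widetilde{\LL}$ be the blowup of $\LL$ along $I$. It is projective and surjective over $\LL$, and it is an isomorphism over $\LL^{\mathrm{ter}}$. As above, it carries a unique contraction. Put $\widetilde{S} = S \times_{\LL} \widetilde{\LL}$.

Let $\ol{C}$ be a family of curves over a discrete valuation ring $R$, with smooth generic fiber. After extending $R$, semistable reduction gives a nodal model $C$ with a birational morphism to $\ol{C}$. The surface $\ol{C}$ is normal because its special fiber is reduced. So $\ol{C} = C^\flat$, with $E$ the exceptional locus. The map $\Spec R \to \LL$ lifts to $\widetilde{\LL}$, and by Proposition \ref{prop:fitting}(ii) the universal contraction pulls back to $\ol{C}$.
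\end{proof}

\subsection{Functions near the singular points}

Let $(C,E)$ be terraced over a log point. Pull back to the standard log point, which does not change the contraction, and choose an acyclic potential $\lambda$. For an outer flag $h$, write $y_h = x_{h'}$ for the coordinate on the branch outside $E$. Let $\Omega$ be the space of $\lambda$-differentials with $a_{h,n} = 0$ for all outer $h$ and all $n < s_h$.

\begin{proposition} \label{prop:ring}
The completion of $\OO_{\ol{C}}$ along $\tau(E)$ consists of the tuples $\big(\sum_n \phi_{h,n}y_h^n\big)_h$, indexed by the outer flags, such that
\begin{enumerate}
  \item $\phi_{h,0}$ depends only on the connected component of $E$ containing $v(h)$;
  \item $\phi_{h,n} = 0$ for $0 < n < s_h$;
  \item $\sum \phi_{h,s_h} a_{h,s_h}(\omega) = 0$ for all $\omega \in \Omega$, the sum running over the $h$ with $s_h \in \Z_{>0}$.
\end{enumerate}
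\end{proposition}
\begin{proof}
We compute in a smoothing over $k[[t]]$ such as $\sigma_w$, with the notation of the proof of Proposition \ref{prop:length}. Let $H'^\lambda$ be the image of $H^\lambda$ in $H'$. By acyclicity, it is free on the $\epsilon_{h,n}$ with $1 \leq n \leq b_h$, and $H'^\lambda/tH'^\lambda$ is dual to the space of $\lambda$-differentials.

Let $\phi \in B$, and let $\phi_{h,n} \in R$ be the coefficient of $y_h^n$ in its expansion at the node. The expansions of $\phi$ at the flags come from $\bigoplus \mathscr{A}_v$, so their class in $H$ is zero. Hence
\[
  \sum_{h \text{ outer}} \sum_{n=1}^N \phi_{h,n}\, t^{(n - s_h)\ell_h}\epsilon_{h,n} \in t^NH' \subseteq tH'^\lambda.
\]
The terms with $n \geq s_h$ lie in $H'^\lambda$, and the $\epsilon_{h,n}$ with $n < s_h$ are part of a basis. This gives (ii) modulo $t$. Reducing modulo $t$ and pairing with $\omega \in \Omega$ gives (iii).

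The number of conditions in (ii) is $g(E) - \dim \Omega$. By acyclicity, each nonzero $\omega \in \Omega$ imposes a nontrivial condition in (iii). So (ii) and (iii) cut out a subspace of codimension $g(E)$ in the seminormal ring defined by (i). The completion of $\OO_{\ol{C}}$ lies in this subspace and has the same codimension.
\end{proof}

In Example \ref{ex:smooth}, with strict inequalities, we get the ring $k + \prod y_i^{b_i + 1}k[[y_i]]$. For a steep mesa of genus one, $s_h = 1$ at each outer flag, and the proof of Proposition \ref{prop:mesa} shows that $\Omega$ is spanned by a differential with all $a_{h,1} \neq 0$. The singularity is then elliptic Gorenstein by \cite[Lemma 2.2]{smyth_m}, as in \cite[Theorem 1.1]{bozlee}.

\begin{corollary}
The contraction of a terraced curve has no Gorenstein point of genus at least two.
\end{corollary}
\begin{proof}
Let $(\OO, \mm)$ be the complete local ring of a point of $\tau(E)$ of genus $g$, and let $k + \nn$ be its seminormalization, where $\nn = \prod y_hk[[y_h]]$. Proposition \ref{prop:ring} gives $\mm\nn \subseteq \OO$. So the $g$-dimensional space $(k + \nn)/\OO$ lies in $(\OO : \mm)/\OO \cong \mathrm{Ext}^1_{\OO}(k, \OO)$. The latter is one-dimensional if $\OO$ is Gorenstein.
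\end{proof}

\section{Gorenstein contractions}

We now prove Theorem \ref{thm:gorenstein}. In this section $s_h \in \Z$ is the descent of $\ol{\lambda}$ along $h$. Since $\omega_{C/S}(\ol{\lambda})$ has degree zero on the components of $E$, we have $\sum_{v(h) = v}(s_h - 1) = 2g_v - 2$ for each $v \in V$. A vertex with no descending edge is therefore rational with at most two nodes. For a multiscale differential, the markings have been moved off $E$ along descending edges, and stability excludes such a vertex. By Remark \ref{rem:admissible} the support is admissible, as claimed in the introduction.

\subsection{The dualizing sheaf}

\begin{proof}[Proof of Theorem \ref{thm:gorenstein}(i)]
The argument applies over any integral Noetherian base $T$ over which $E$ is generically empty and has a contraction. The sheaves $\OO_{\ol{C}}$ and $\omega_{\ol{C}/T}$ are flat over $T$ and have depth one at the closed points of each fiber. A point of $\tau(E)$ is closed in its fiber and lies over a point of $T$ of depth at least one. So both sheaves have depth at least two along $\tau(E)$, and both are the direct images of their restrictions to its complement.

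Since $\tau$ is proper, $\eta$ is a generator on the preimage of a neighborhood of $\tau(E)$. It gives an isomorphism $\OO_{\ol{C}} \to \omega_{\ol{C}/T}$ on that neighborhood away from $\tau(E)$, and this isomorphism extends across $\tau(E)$. Hence the fibers are Gorenstein. The identification of $\tau^*\omega_{\ol{C}/T}$ with $\omega_{C/T}(\ol{\lambda})$ on $C - E$ matches the two generators $\eta$, so it extends across $E$.
\end{proof}

\subsection{Genus at most three}

Fix a closed point $s \in S$. An \emph{arc} will be a map $\Spec \CC[[t]] \to S$ centered at $s$ whose generic point has trivial log structure. A \emph{limit} is a contraction of the fiber $(C_s, E_s)$ that is the special fiber of the contraction over an arc. These notions make sense even when $E$ is not admissible.

\begin{lemma} \label{lem:finite}
Suppose that $\ol{\lambda}$ is canonical and aligned and that the connected components of $E_s$ have genus at most three. Then there are finitely many limits.
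\end{lemma}
\begin{proof}
We use induction on the number of nonzero values of $\ol{\lambda}$ on $C_s$. Fix a connected component $Y$ of $E_s$, of genus $g$, and let $h$ run over its outer flags. Then $s_h \geq 1$ and $\sum (s_h - 1) = 2g - 2$. Put $\nn = \prod y_h\CC[[y_h]]$. We must show that there are finitely many possibilities for the complete local ring $\OO = \CC + \mm \subseteq \CC + \nn$ of a limit at $\tau(Y)$.

The restriction of $\eta$ to the branch $h$ has a pole of order $s_h + 1$, and it does not depend on the arc. By part (i) of the theorem, $\eta$ generates the dualizing module of $\OO$. By Rosenlicht's description of that module, $\OO$ is its own orthogonal complement in $\prod \CC((y_h))$ for the pairing $\Res(\phi\psi\eta)$, where $\Res$ is the sum of the residues on the branches. This pairing induces a nondegenerate symmetric form on
\[
  Z = \nn/\nn^\perp = \prod_h y_h\CC[[y_h]]/(y_h^{s_h}), \qquad \dim Z = 2g - 2.
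\]
Let $L \subseteq Z$ be the image of $\mm$. Since $\OO$ contains $(\CC + \nn)^\perp$, the ideal $\mm$ consists of all $\phi \in \nn$ that map into $L$ and satisfy $\Res(\phi\eta) = 0$. Thus $L$ determines $\OO$, and $\dim \nn/\mm = g$ gives $\dim L = g - 1$. The forms $\Res(\phi^2\eta)$ and $\Res(\phi^3\eta)$ are well defined on $Z$, and both vanish on $L$.

If $g \leq 2$, there are at most two isotropic subspaces of dimension $g - 1$. If $g = 3$, then $\mathbb{P}L$ is a line on a smooth quadric surface. Suppose that some $s_h \geq 3$. The cubic form is nonzero, because its polarization is nonzero on $(y_h, y_h, y_h^{s_h - 2})$. It does not involve the coefficient of $y_h^{s_h - 1}$, while the quadratic form does. So the quadric is not contained in the cubic, and the two have finitely many lines in common.

It remains to treat $g = 3$ with all $s_h \leq 2$. Let $\rho$ be the least value of $\ol{\lambda}$ on $Y$. Replace $S$ by a normal finite cover of an \'etale neighborhood of $s$, obtained by extracting roots of the log structure, and subdivide each edge that crosses height $\rho$ at that height. This is harmless. Arcs lift after a ramified base change, $s$ has finitely many preimages, and adding the new components to $E$ does not change $C^\flat$ over an arc. Now every outer flag of $Y$ has height $\rho$, and $\ol{\lambda}' = \max(\ol{\lambda} - \rho, 0)$ is canonical and aligned, with fewer nonzero values.

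Over an arc, let $C'$ be the contraction of $|\ol{\lambda}'|$. By induction we may assume that its special fiber is fixed. The image $X$ of $Y$ in that fiber is a reduced connected Gorenstein curve of genus three. The differential $\eta$, rescaled by a function lifting $\rho$, restricts to a section of $\omega_X$ with divisor $Q = \sum (s_h - 1)p_h$. So $h^0(X, \OO_X(Q)) = 3$, and the polar parts of the sections of $\OO_X(Q)$ form a two-dimensional space.

We claim that this space is $L$. The outer edges of $Y$ have length $\rho/s_h$. We may therefore choose the coordinates over $\widehat{\OO}_{S,s}$, independently of the arc, so that $x_hy_h = \theta$ when $s_h = 2$ and $x_hy_h = \theta^2$ when $s_h = 1$, for a single function $\theta$. Let $\phi \in B$ be a nonconstant function over the arc. Subtracting an element of $\CC[[t]]$, we may assume that $\phi$ vanishes along a section through a general point $q$ of $X$.

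Let $m$ be the least order of $\phi$ along a component of $X$. As $C'$ is normal, $t^{-m}\phi$ restricts to a nonzero regular function on $X - \{p_h\}$. This function vanishes at $q$, so it has a pole at some $p_h$. But for $n \geq 1$ the coefficient of $x_h^{-n}$ in $\phi$ is $\phi_{h,n}(x_hy_h)^n$, where $\phi_{h,n}$ is the coefficient of $y_h^n$. Hence $m \geq \ord_t \theta$. It follows that $\phi/\theta$ restricts to a section of $\OO_X(Q)$, with polar part $\phi_{h,1}(0)/x_h$ at each point $p_h$ of $Q$. So $L$ lies in the space of polar parts. Both have dimension two, and the claim follows. Thus $L$ is determined by $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gorenstein}(ii)]
Locally, $S^\dagger$ is the closure of the graph of the rational map from $S$ to a Grassmannian defined by the quotient $\partial_n$ of $F_n$. By the proof of Proposition \ref{prop:fitting}, the tautological quotient over $S^\dagger$ is $\ol{\partial}_n : F_n \to H^1(\ol{C}, \OO_{\ol{C}})$. So a closed point of $S^\dagger$ over $s$ is determined by the contraction of $C_s$ that it defines. This contraction is a limit, since $S^\dagger$ is a variety birational to $S$. By Lemma \ref{lem:finite}, the proper birational map $S^\dagger \to S$ has finite fibers. As $S$ is normal, it is an isomorphism.
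\end{proof}

\subsection{A counterexample in genus four}

\begin{proof}[Proof of Theorem \ref{thm:gorenstein}(iii)]
The moduli stack of multiscale differentials of genus $G$ with simple zeros is smooth, with normal crossings boundary \cite{bcggm2}. Consider the boundary divisor whose level graph has two vertices joined by one edge, as follows. The upper curve $X$ has genus four and carries a differential with divisor $4p_1 + p_2 + p_3$, where $p_1$ is the node and $p_2, p_3$ are markings. The lower curve has genus $G - 4$ and carries a differential with a pole of order six and $2G - 4$ simple zeros. The global residue condition holds by the residue theorem.

Along this divisor, $(X, p_1, p_2, p_3)$ varies over the whole projectivized stratum of type $(4,1,1)$, which has pure dimension nine. We have $h^0(X, \OO_X(2p_1)) = 2$ exactly when $X$ is hyperelliptic, $p_1$ is a Weierstrass point, and $p_2, p_3$ are conjugate. This locus has dimension eight. Choose a point $s_0$ of the divisor lying over it, with both curves smooth.

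Take an \'etale chart at $s_0$ and adjoin a square root $t$ of the smoothing parameter of the node. We get a smooth variety $S$, which we shrink so that its boundary is the smooth connected divisor $\{t = 0\}$. Subdivide the legs $p_2$ and $p_3$ at distance $5$. Over $\{t = 0\}$, the curve $E = X$ now has three nodes, with equations $x_iy_i = t^2, t^5, t^5$. The level truncation $\ol{\lambda}$ is $10$ on $X$ and zero elsewhere, and $\eta$ is $t^{-10}$ times the universal differential.

Restrict to a formal curve with parameter $t$ through a point of $\{t = 0\}$. Let $t^{e_1}, \ldots, t^{e_4}$ be the elementary divisors of $\HH$, in increasing order. By Proposition \ref{prop:fitting}(i) and duality, they are also the elementary divisors of $H^0(\ol{C}, \omega_{\ol{C}})/H^0(C, \omega_C)$. Near the singular point, every section of $\omega_{\ol{C}}$ is a regular multiple of $\eta$, so it has a pole of order at most $10$ along $X$. The global section $\eta$ has a pole of order exactly $10$. Hence $e_4 = 10$.

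By Step 1 of the proof of Proposition \ref{prop:length}, $\HH$ is the quotient of a free module $H'$, whose reduction is dual to $H^0(X, \omega_X)$, by the elements
\[
  t^2[x_1^{-1}], \quad t^4[x_1^{-2}], \quad t^5[x_2^{-1}], \quad t^5[x_3^{-1}],
\]
and further elements divisible by $t^6$. The sum $e_1 + e_2 + e_3$ is the least order of a $3 \times 3$ minor. It is at least $11$, with equality exactly when $a_{1,1}$, $a_{1,2}$ and one of $a_{2,1}, a_{3,1}$ are independent on $H^0(X, \omega_X)$. By Riemann--Roch, the first two functionals have rank $3 - h^0(\OO_X(2p_1))$. Since $\omega_X(-2p_1 - p_2 - p_3) \cong \OO_X(2p_1)$, all four together have rank $4 - h^0(\OO_X(2p_1))$. So equality holds exactly when $h^0(\OO_X(2p_1)) = 1$.

Thus $I$ has order $21$ along a transversal at a general point of $\{t = 0\}$, and order at least $22$ along a transversal at $s_0$. An invertible ideal that is trivial away from $\{t = 0\}$ is a power of $(t)$. So $I$ is not invertible, and $E$ has no contraction.

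The log structure of $S$ has rank one, so $S$ has no nontrivial logarithmic modification. If a contraction existed over a finite cover, it would exist over an integral finite cover $S'$. Then $I$ would become invertible on $S'$, and $S'$ would surject onto $S^\dagger$. This would make $S^\dagger \to S$ finite, hence an isomorphism, which it is not.
\end{proof}

\end{document}
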